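\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\x}{\underline{x}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{On real plane curves with real nodes through prescribed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finitely many complex plane curves of degree $d$ with $\delta$ nodes pass through $\frac{d(d+3)}2-\delta$ generic points. Suppose that the configuration is invariant under complex conjugation and contains at least $16d$ real points. We prove that one of these curves is then real, and has two real branches at each of its $\delta$ nodes. For configurations of real points, this covers all but $14d$ of the $\frac{d(d-1)}2+1$ possible values of $\delta$. We do not prove that the curve can be chosen irreducible. The proof combines the Borsuk--Ulam theorem with a homotopy invariant of one-sided loops in a punctured projective plane.
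\end{abstract}
\maketitle

\section{Main results}\label{sec:main}

Fix an integer $d\ge1$, and put $N=\frac{d(d+3)}2$. A plane curve is \emph{$\delta$-nodal} if it is reduced and has exactly $\delta$ singular points in $\CP^2$, all of them nodes. A real node of a real curve is \emph{hyperbolic} if its two branches are real, and \emph{solitary} otherwise. A \emph{real configuration} is a finite subset of $\CP^2$ invariant under complex conjugation. A configuration of $N-\delta$ points is \emph{generic} if it lies outside a proper algebraic subset of $(\CP^2)^{N-\delta}$ that depends only on $d$ and $\delta$.

For $0\le\delta\le\frac{d(d-1)}2$, the number of $\delta$-nodal curves of degree $d$, irreducible or not, through a generic configuration $\x$ of $N-\delta$ points is a Severi degree. When $\x$ is real, it is a basic problem of real enumerative geometry to decide which kinds of real curves must occur among them.

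An Euler characteristic computation answers this for $\delta=1$, see \cite{DK} in the case of cubics. Welschinger's signed count \cite{Wel}, together with \cite{Mik,IKS}, provides real rational curves through any $3d-1$ generic real points, without prescribing the type of their nodes. In positive genus the signed count depends on $\x$ \cite{IKS}, and Shustin's invariants \cite{Shu} require a surface with disconnected real part. Tropical geometry \cite{Mik} applies in every genus, but only to special configurations. The following theorem applies to all generic configurations with enough real points.

\begin{thm}\label{thm:main}
Let $\x$ be a generic real configuration of $N-\delta$ points, at least $16d$ of which are real. Then $\x$ is contained in a real $\delta$-nodal curve of degree $d$ all of whose nodes are real and hyperbolic.
\end{thm}

The number of nodes may be quadratic in $d$, while the number of real points required is linear. Taking all points real, we get the following.

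\begin{cor}\label{cor:real}
If $0\le \delta\le\frac{d(d-1)}2-14d$, then any $N-\delta$ generic points of $\RP^2$ lie on a real $\delta$-nodal curve of degree $d$ with $\delta$ hyperbolic nodes.
\end{cor}

\begin{rem}
A reducible nodal curve has at least $d-1$ nodes, so the curve of Theorem \ref{thm:main} is irreducible if $\delta\le d-2$. For larger $\delta$ our proof does not exclude reducible curves. It therefore falls short of deciding whether an \emph{irreducible} real curve of degree $d$ and of any given genus $g$ passes through every generic configuration of $3d-1+g$ real points.
\end{rem}

\begin{rem}
We have not optimized the constant $16$, but some real points are needed. A cubic through four conjugate pairs of points of the conic $x^2+y^2+z^2=0$ contains this conic, and so has no real singular point. By compactness, no real cubic through a nearby configuration has a real singular point.
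\end{rem}

Theorem \ref{thm:main} follows from a more precise statement. Let $k\ge0$ be the largest integer such that $k\equiv d \bmod 2$ and $\frac{k(k-1)}2\le\delta$, and put
\[
\delta_0=\frac{k(k-1)}2,\qquad j=\delta-\delta_0 .
\]
Note that $0\le j\le 2k$.

\begin{thm}\label{thm:precise}
The conclusion of Theorem \ref{thm:main} holds as soon as $\x$ contains at least $4d+6j+2$ real points.
\end{thm}

The first $\delta_0$ nodes come from a mod $2$ cycle of curves that contain $k$ pseudolines. This step is elementary, and we claim no novelty for it. The main step is to force the $j$ remaining nodes. To this end we push the curves off the real points of $\x$, and attach to each of them a step function that does not change until the curve degenerates. By B\'ezout's theorem these functions depend on few parameters. If $j$ successive degenerations never occurred, this would contradict the Borsuk--Ulam theorem.

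The use of that theorem to force complicated zero sets in a linear space of functions on a surface appears in S\'evennec's work on eigenvalue multiplicities \cite{Sev}. The parity argument in Proposition \ref{prop:cycle} is a mod $2$ instance of the homotopy invariance of Turaev's cobracket \cite{Tur}.

\medskip
Section \ref{sec:deg} describes degenerations of real curves and constructs the cycle. The step function is studied in Section \ref{sec:step}. The statements above are proved in Section \ref{sec:proof}.

\section{Degenerations of real plane curves}\label{sec:deg}

We denote by $V$ the space of real ternary forms of degree $d$, and by $S(V)$ its unit sphere. We use freely triangulations of semialgebraic sets and the curve selection lemma, see \cite{BCR}.

\subsection{Loops}
For a non-zero form $f$ of degree $d$, put
\[
D(f)=\sum_C\bigl(3\deg C+g(C)-1\bigr),
\]
where $C$ runs over the distinct complex irreducible components of $\{f=0\}$, and $g(C)$ is the geometric genus. Define
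\[
c(f)=\begin{cases}N-D(f)&\text{if $f$ is reduced,}\\ N-D(f)-1&\text{otherwise.}\end{cases}
\]
If $f$ is reduced, then $c(f)$ is the sum of the delta invariants of its singular points. We need three classical facts, for which we refer to \cite{Har,DH,Bru}.

\begin{enumerate}
\item[(F1)] The curves with $D(f)=e$ form a constructible subset of $\CP^N$ of dimension at most $e$. Those among them that are reduced and not nodal form a subset of dimension less than $e$.
\item[(F2)] Near a nodal curve, the smoothing parameters of its nodes are part of a system of local coordinates of $\CP^N$.
\item[(F3)] Near a reduced curve $f$ all of whose local branches are smooth, the curves with the same value of $c$ form a smooth variety of dimension $D(f)$, over which their normalizations form a smooth family.
\end{enumerate}

For $f\in V\setminus\{0\}$, let $\Gamma(f)$ be the disjoint union of the real part of the normalization of the reduced curve $\{f=0\}$ and of the isolated points of $\{f=0\}\cap\RP^2$. Let $\pi:\Gamma(f)\to\RP^2$ be the natural map. The \emph{loops of $f$} are the restrictions of $\pi$ to the circles of $\Gamma(f)$. The \emph{multiplicity} of a loop is that of the corresponding factor of $f$. As a function on the sphere $S^2$, the form $f$ changes sign exactly across the loops of odd multiplicity. A loop in $\RP^2$ is \emph{one-sided} if it is not contractible, and \emph{two-sided} otherwise.

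Let $J$ be a finite set of pairs of points of $\Gamma(f)$, the two points of each pair having the same image under $\pi$. A \emph{$J$-walk} is a loop in $\RP^2$ obtained by concatenating cyclically the images of finitely many paths in $\Gamma(f)$, where the end of each path and the start of the next one either coincide or form a pair of $J$. Constant paths are allowed.

\begin{lem}\label{lem:arc}
Let $(f_s)_{s\ge 0}$ be a continuous semialgebraic path in $S(V)$, and let $c_+$ be the value of $c(f_s)$ for small $s>0$. Then $c(f_0)\ge c_+$. There is a set $J$ of at most $c(f_0)-c_+$ pairs of points of $\Gamma(f_0)$ such that, for small $s>0$, the loops of $f_s$ can be parametrized so as to depend continuously on $s$ and to converge uniformly to $J$-walks.

If $c(f_0)=c_+$, then these limits are the loops of $f_0$, with the same multiplicities, and $f_0$ is reduced if $f_s$ is.
\end{lem}
\begin{proof}
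After replacing $s$ by a power of $s$, the normalization of each component of $\{f_s=0\}$ extends to a family of stable maps over $s=0$, by properness of their moduli space \cite{FP}. The extension is unique, so complex conjugation acts on the union of these families.

Let $B_i$ be the non-contracted components of the central fibres. Say that $B_i$ has geometric genus $g_i$, and maps with degree $m_i$ onto a curve $C_i$. A \emph{cluster} is a connected component of the union of all nodes and contracted components of the central fibres. It is mapped to a point. Let $h$ be its arithmetic genus, with $h=0$ for a point, and let $r\ge1$ be the number of branches of the $B_i$ that meet it. The genus formula gives
\[
D(f_s)=\sum_i(3m_i\deg C_i+g_i-1)+\kappa,\qquad \kappa=\sum_{\text{clusters}}(r-1+h).
\]
The $i$-th term is at least $3\deg C_i+g(C_i)-1\ge2$. Hence $D(f_s)\ge D(f_0)+\kappa$. If some $m_i$ exceeds $1$, or if two of the $C_i$ coincide, then even $D(f_s)\ge D(f_0)+\kappa+2$. This is the case when $f_s$ is reduced and $f_0$ is not. It follows that $c(f_0)-c_+\ge\kappa$.

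Near a real node of a central fibre, the family has an equation $xy=\pm s^m$ or $x^2+y^2=\pm s^m$. So each real circle of the general fibre converges to a closed path in the real part of the central fibre. This path follows real arcs of the $B_i$, and passes from one to the next through real clusters. The normalization of $B_i$ maps to that of $C_i$. We obtain $J$ by pairing, in each real cluster, one real branch with each of the other real branches. This gives at most $\kappa$ pairs.

If $c(f_0)=c_+$, then $\kappa=0$, all $m_i$ equal $1$, and the $C_i$ are distinct. Stability excludes clusters with $r=1$ and $h=0$. So the families are smooth, which gives the last assertion.
\end{proof}

In particular $c$ is upper semicontinuous on $S(V)$.

\subsection{Curves with $k$ one-sided loops}
Suppose that $k\le d$. Let $Z^\circ\subset\RP^N$ be the set of real $\delta_0$-nodal curves with exactly $k$ one-sided loops. Two one-sided loops always meet. So the nodes of such a curve are the pairwise intersection points of these $k$ loops, and they are all hyperbolic. By (F2), the set $Z^\circ$ is a manifold of dimension $N-\delta_0$. We denote by $Z$ its closure, and by $\widetilde Z$ the preimage of $Z$ in $S(V)$. We have $c\ge\delta_0$ on $Z$, and a nodal curve in $Z$ has at least $\delta_0$ hyperbolic nodes.

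\begin{prop}\label{prop:cycle}
Every odd continuous map $\widetilde Z\to\R^{N-\delta_0}$ has a zero.
\end{prop}
\begin{proof}
We show that $Z$ is a mod $2$ cycle whose class in $H_{N-\delta_0}(\RP^N;\Z/2)$ is non-zero. Then $w_1(\mathcal O(1))^{N-\delta_0}$ does not vanish on $Z$, and the proposition follows.

Let $f$ be a general point of a stratum of dimension $N-\delta_0-1$ of $Z\setminus Z^\circ$. We must check that an even number of sheets of $Z^\circ$ meet at $f$. By (F1) we have $D(f)\ge N-\delta_0-1$. By Lemma \ref{lem:arc}, the form $f$ is then reduced, and $c(f)$ is $\delta_0$ or $\delta_0+1$.

Suppose that $c(f)=\delta_0$. Then $f$ has $k$ one-sided loops. Their pairwise intersections account for all of $c(f)$, so all branches of $f$ are smooth. By (F3) and (F1), the set $Z$ is a manifold near $f$, and there are two sheets.

Suppose that $c(f)=\delta_0+1$. Then $f$ is nodal by (F1). By (F2), the sheets of real $\delta_0$-nodal curves at $f$ correspond to the choice of a real node and of one of its two smoothings. Call a node \emph{odd} if it is a self-intersection of a loop that splits it into two one-sided loops. At a real node that is not odd, both smoothings have the same number of one-sided loops. At an odd node these two numbers are $k'$ and $k'+2$, where $k'$ is the number of one-sided loops of $f$. So it suffices to see that the number of odd nodes is even. They all lie on contractible loops, and the parity of their number on a loop is unchanged by the three Reidemeister moves. It is therefore even, and $Z$ is a cycle.

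Now put $G=x^{d-k}+y^{d-k}+z^{d-k}$, which is positive on $S^2$. Let $\Pi$ be the projective space of products $Gg$, where $g$ has degree $k$ and vanishes at $2k$ fixed general real points. It has dimension $\delta_0$. On any real line, a form in $Z^\circ$ vanishes identically or has at least $k$ real roots counted with multiplicity. This property passes to $Z$. If $Gg\in Z$, it follows that $\{g=0\}$ contains the real line through each of its non-real points. So $g$ is one of the $(2k-1)!!$ products of $k$ lines that join the fixed points in pairs.

Consider such a product. A form of degree $k$ that vanishes at the fixed points and at the $\delta_0$ nodes of $g$ has $k+1$ zeros on each of the lines, so it is a multiple of $g$. Hence the real curves near $Gg$ in which these $\delta_0$ nodes persist form a manifold of codimension $\delta_0$ transverse to $\Pi$. Near $Gg$ this manifold contains $Z^\circ$, which is dense in it by (F1). Thus $Z\cdot\Pi=(2k-1)!!$ is odd.
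\end{proof}

\section{A step function attached to a real curve}\label{sec:step}

Let $p_1,\dots,p_{2m}$ be distinct points of $\RP^2$. After renumbering them, we may choose a real conic bounding a disc that contains $p_1,\dots,p_m$ in its interior and the other points in its exterior. Lift this disc to $S^2$, denote by $\Lambda$ the oriented boundary of the lift, and choose $x_0\in\Lambda$. We use the same symbols for the images of $\Lambda$ and $x_0$ in $\RP^2$.

Identify $S^2$ with $\CP^1$ so that the antipodal map is $\iota(z)=-1/\bar z$, and so that the lifts $z_i,\iota(z_i)$ of all the $p_i$ are finite. Define
\[
\mathcal A=\Bigl\{a\in\R^{2m}\ \Big|\ \sum_{i\le m}a_i=1,\ \sum_{i>m}a_i=-1\Bigr\},
\qquad
\alpha_a=\frac1{2\pi}\sum_i a_i\, d\arg\bigl((z-z_i)(z-\iota(z_i))\bigr).
\]
The \emph{support} of $a\in\mathcal A$ is the set of $p_i$ with $a_i\neq0$. Since $\sum a_i=0$, the form $\alpha_a$ is smooth and closed away from the lifts of the support, and
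\[
\iota^*\alpha_a=-\alpha_a,\qquad \int_\Lambda\alpha_a=1 .
\]
For $x\in\Lambda\setminus\{x_0\}$, let $\lambda_x$ be the positively oriented arc of $\Lambda$ from $x_0$ to $x$.

Let $\gamma:\R/\Z\to\RP^2$ be a piecewise smooth loop, transverse to $\Lambda$, that avoids $x_0$ and the support of $a$. We define a step function $u_\gamma(a):[0,1]\to\{\pm1\}$ as follows.

\begin{itemize}
\item If $\gamma$ is two-sided, then $u_\gamma(a)$ is the constant $(-1)^e$, where $e$ is the mod $2$ intersection number of a lift of $\gamma$ with a path from $x_0$ to $\iota(x_0)$.
\item If $\gamma$ is one-sided, it lifts to $\tilde\gamma:\R/2\Z\to S^2$ with $\tilde\gamma(\tau+1)=\iota(\tilde\gamma(\tau))$. For $\tau\in\tilde\gamma^{-1}(\Lambda)$ put
\[
y_\tau(a)=\int_{\lambda_{\tilde\gamma(\tau)}}\alpha_a+\frac12\int_\tau^{\tau+1}\tilde\gamma^*\alpha_a ,
\]
and define
\[
u_\gamma(a)(t)=\prod_{\tau\in\tilde\gamma^{-1}(\Lambda)}(-1)^{\lfloor y_\tau(a)-t\rfloor}.
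\]
\end{itemize}

Neither definition depends on the lift or on the parametrization of $\gamma$. For a reversal of orientation, note that $\int_\tau^{\tau-1}\tilde\gamma^*\alpha_a=\int_\tau^{\tau+1}\tilde\gamma^*\alpha_a$, because $\alpha_a$ is anti-invariant.

\begin{lem}\label{lem:homotopy}
Let $H$ be a homotopy between two such loops $\gamma_0$ and $\gamma_1$ that avoids the support of $a$. Then $u_{\gamma_1}(a)=(-1)^{\deg H}u_{\gamma_0}(a)$, where $\deg H$ is the mod $2$ degree of $H$ over $x_0$.
\end{lem}
\begin{proof}
This is clear for two-sided loops. For one-sided loops, make $H$ transverse to $\Lambda$ and to $x_0$, and lift it to $\tilde H:\R/2\Z\times[0,1]\to S^2$. Since $\alpha_a$ is anti-invariant, $2y_\tau$ is its integral along a path from $x_0$ to $\iota(x_0)$: follow $\lambda_{\tilde\gamma(\tau)}$, then $\tilde\gamma|_{[\tau,\tau+1]}$, then $\iota(\lambda_{\tilde\gamma(\tau)})$ backwards. As $\alpha_a$ is closed, $y_\tau$ is locally constant on the curve $\tilde H^{-1}(\Lambda)$, except for a jump by $\pm1$ at each point of $\tilde H^{-1}(x_0)$. A closed component of this curve carries an even number of jumps. The factors attached to the two ends of any other component have product $(-1)^e$, where $e$ is its number of jumps. Multiplying over all components gives the result.
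\end{proof}

By approximation, $u_\gamma(a)$ is defined for every continuous loop that avoids $x_0$ and the support of $a$, and Lemma \ref{lem:homotopy} remains true. If $f\in V$ vanishes neither at $x_0$ nor at any point of the support of $a$, we put
\[
u(f,a)=\sgn f(x_0)\prod_\gamma u_\gamma(a)\ \in L^1([0,1]),
\]
where $\gamma$ runs over the loops of $f$, repeated according to their multiplicity. This function has norm $1$, and $u(-f,a)=-u(f,a)$.

\begin{lem}\label{lem:constant}
Let $(f_s)_{s\in[0,1]}$ be a continuous semialgebraic path in $S(V)$ along which $c$ is constant. Suppose that no curve $\{f_s=0\}$ meets the support of $a$, and that $f_0(x_0)f_1(x_0)\ne0$. Then $u(f_0,a)=u(f_1,a)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:arc} on both sides of each value of $s$. It shows that the loops of $f_s$, with their multiplicities, move by a homotopy $H$. By Lemma \ref{lem:homotopy}, it suffices to prove that
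\[
\sgn f_0(x)\,\sgn f_1(x)=(-1)^{\deg_xH}
\]
for a general point $x\in S^2$. After subdividing $[0,1]$, we may assume that some point $x'$ lies on none of the curves. The equality is trivial at $x'$. As $x$ moves, both sides change sign exactly when $x$ crosses a loop of odd multiplicity of $f_0$ or of $f_1$.
\end{proof}

The next proposition is the key point. The space $\mathcal A$ may have a very large dimension, but along a whole chain of degenerations the function $u$ depends on few linear forms in $a$.

\begin{prop}\label{prop:chain}
Let $\sigma_0,\dots,\sigma_q$ be connected semialgebraic subsets of $\widetilde Z$ with $\sigma_l\subset\overline{\sigma_{l+1}}$, such that $c$ has a constant value $c_l$ on $\sigma_l$. Let $b_l\in\sigma_l$ satisfy $b_l(x_0)\ne0$, and suppose that $\Lambda$ meets the reduced curve $\{b_0=0\}$ transversally at smooth points. Let $\mathcal A'$ be the set of $a\in\mathcal A$ whose support meets no curve of $\overline{\sigma_q}$. Call $l$ a \emph{break} if $u(b_l,\cdot)\ne u(b_{l+1},\cdot)$ as functions on $\mathcal A'$.
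\begin{enumerate}
\item There is a linear map $\omega:\R^{2m}\to\R^{2d+2(c_0-c_q)}$ such that, on $\mathcal A'$, each $u(b_l,a)$ is a Lipschitz function of $\omega(a)$ with values in $L^1([0,1])$.
\item There are at most $c_0-\delta_0$ breaks.
\item If $b_0$ is nodal and one of its nodes is not hyperbolic, then there are fewer than $c_0-\delta_0$ breaks.
\end{enumerate}
\end{prop}
\begin{proof}
We first prove the following statement by induction on $l$. Closeness of loops means uniform closeness after reparametrization, and isolated real points are regarded as constant loops.

\smallskip
$(*)$ \emph{For every $\eta>0$ there are forms $f_i\in\sigma_i$, $0\le i\le l$, at distance less than $\eta$ from $b_0$, and a set $J$ of at most $c_0-c_l$ pairs of points of $\Gamma(b_0)$, such that each loop of each $f_i$ is $\eta$-close to a $J$-walk.}
\smallskip

For $l=0$ take $f_0=b_0$. Assume $(*)$ for $l$, and apply it with some $\eta'$ much smaller than $\eta$. Apply Lemma \ref{lem:arc} to a path in $\sigma_{l+1}$ that converges to $f_l$. We get a set $J'$ of at most $c_l-c_{l+1}$ pairs of points of $\Gamma(f_l)$, and a form $f_{l+1}\in\sigma_{l+1}$, as close to $f_l$ as we wish, whose loops are $\eta'$-close to $J'$-walks.

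The $J$-walks that approximate the loops of $f_l$ associate with each pair of $J'$ two points $z,z'\in\Gamma(b_0)$ whose images are $2\eta'$-close. By compactness of $\Gamma(b_0)$, if $\eta'$ is small, then $z$ and $z'$ are joined by short paths in $\Gamma(b_0)$ to two points with the same image. Add this new pair to $J$. In a $J'$-walk, replace each path of $\Gamma(f_l)$ by its approximation, and insert the two short paths whenever a pair of $J'$ is used. The result is a nearby walk for the enlarged set $J$. This proves $(*)$.

\smallskip
(1) Take $l=q$ in $(*)$, with $\eta$ small compared with the distance from the real curve $\{b_0=0\}$ to $x_0$ and to the points $p_i$ that it does not contain. Let $a\in\mathcal A'$. By Lemma \ref{lem:constant} we have $u(b_l,a)=u(f_l,a)$. By Lemma \ref{lem:homotopy}, this is the product of $\sgn b_0(x_0)$ and of the functions $u_\gamma(a)$ for finitely many fixed $J$-walks $\gamma$.

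Cut the circles of $\Gamma(b_0)$ at the points that occur in $J$, and at the points mapped to $\Lambda$. By B\'ezout's theorem there are at most $2d$ points of the latter kind. We obtain at most $2d+2(c_0-c_q)$ arcs, together with some uncut circles that miss $\Lambda$. Lift each arc $e$ to $S^2$. At an end $x\in\Lambda$, prolong it to $x_0$ along $\lambda_x$. At an end $\iota(x)\in\iota(\Lambda)$, prolong it to $\iota(x_0)$ along $\iota(\lambda_x)$. Let $\omega_e(a)$ be the integral of $\alpha_a$ on the resulting path, and put $\omega=(\omega_e)_e$.

By a homotopy inside the curve $\{b_0=0\}$, each $J$-walk can be made either disjoint from $\Lambda$, or a concatenation of these arcs without backtracking. In the first case $u_\gamma(a)$ does not depend on $a$. In the second case the walk is transverse to $\Lambda$. If it is one-sided, each $2y_\tau(a)$ is then a fixed integral combination of the $\omega_e(a)$, because the intermediate prolongations cancel. Since $y\mapsto(-1)^{\lfloor y-t\rfloor}$ is a Lipschitz map from $\R$ to $L^1([0,1])$, this proves (1).

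\smallskip
(2) The sequence $c_l$ is non-increasing, and $c_q\ge\delta_0$. If $c_l=c_{l+1}$, then $l$ is not a break, by Lemma \ref{lem:constant} applied to a path in $\sigma_l\cup\sigma_{l+1}$.

\smallskip
(3) Suppose that there are $c_0-\delta_0$ breaks. Then $c_q=\delta_0$, each difference $c_l-c_{l+1}$ is $0$ or $1$, and $l$ is a break whenever it is $1$. Choose $f_0=b_0$, and successively $f_{l+1}\in\sigma_{l+1}$ very close to $f_l$. All these curves are nodal, and $f_{l+1}$ is obtained from $f_l$ by smoothing at most one node, which must be real.

The $\delta_0$ nodes of $f_q\in\widetilde Z$ are hyperbolic. So the non-hyperbolic node of $b_0$ is smoothed at some step $l$, and it is solitary. The loops of $f_{l+1}$ are then small deformations of those of $f_l$, together with at most one small oval $\gamma$, for which $u_\gamma(a)=1$. Hence $l$ is not a break, a contradiction.
\end{proof}

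\section{Proofs of the main results}\label{sec:proof}

We say that a subset of a Euclidean space has \emph{size $e$} if it is contained in a countable union of Lipschitz images of subsets of $\R^e$.

\begin{lem}\label{lem:generic}
Let $Y\subset\R^{e+1}\times(\R^K\setminus\{0\})$ have size $e$. Then almost every linear map $A:\R^K\to\R^{e+1}$ satisfies $Az\neq y$ for all $(y,z)\in Y$.
\end{lem}
\begin{proof}
Where $z_i\ne0$, the equation $Az=y$ expresses the $i$-th column of $A$ as a locally Lipschitz function of $(y,z)$ and of the other columns. So the set of bad matrices has size $e+(K-1)(e+1)=K(e+1)-1$, and has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Put $m=2d+3j+1$ and $n=2m$, and choose $n$ real points $p_1,\dots,p_n$ of $\x$, numbered as in Section \ref{sec:step}. Since $N-\delta>2d$, we have $k\le d-2$. Let $v:V\to\R^n$ be the evaluation at chosen lifts of these points. Let $w:V\to\R^{N-\delta-n}$ be the evaluation at the other points of $\x$, a conjugate pair contributing a real and an imaginary part. Define the compact sets
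\[
X=\widetilde Z\cap\{w=0\},\qquad X_0=X\cap\{v=0\}.
\]

We use the genericity of $\x$ twice. First, by (F1) every curve through $\x$ has $D\ge N-\delta$, and it is nodal if it is reduced and equality holds. So $c\le\delta$ on $X_0$, with equality only at $\delta$-nodal curves. Second, each general point condition lowers by one the dimension of the complex Zariski closure of $Z$, so that $\dim X_0\le j$. In particular there is a linear map $\ell:V\to\R^{j+1}$ without zeros on $X_0$.

Assume that the theorem fails for $\x$. We will construct an odd continuous map $F:X\to\R^{n+j}\setminus\{0\}$. It extends to an odd continuous map $\widetilde Z\to\R^{n+j}$, and then $(w,F):\widetilde Z\to\R^{N-\delta_0}$ has no zero. This contradicts Proposition \ref{prop:cycle}. If $j=0$, every curve of $X_0$ has $\delta$ hyperbolic nodes, so $X_0$ is empty and we take $F=v$. From now on $j\ge1$.

\medskip
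\noindent\emph{Step 1: a triangulation.}
We use the maximum norm on $\R^n$. By compactness and semicontinuity of $c$, there is $\varepsilon>0$ such that the following holds on $X\cap\{\|v\|\le\varepsilon\}$: the map $\ell$ does not vanish, $c\le\delta$, and every curve with $c=\delta$ is nodal with a non-hyperbolic node. Put
\[
\Sigma=X\cap\{\varepsilon/3\le\|v\|\le\varepsilon\}.
\]
Choose a semialgebraic triangulation of $\Sigma$, invariant under $f\mapsto-f$, such that $c$ is constant on each open simplex. Subdivide it until each $v_i$ varies by less than $\varepsilon/6$ on each closed simplex. Move $\Lambda$ and $x_0$ slightly, so that they are in general position with respect to the finitely many curves defined by the barycentres of the simplices.

A simplex $\Delta$ of the barycentric subdivision has for vertices the barycentres $b_0,\dots,b_q$ of a chain of open simplices $\sigma_0,\dots,\sigma_q$, to which Proposition \ref{prop:chain} applies. This chain has at most $j-1$ breaks. This follows from part (2) if $c_0<\delta$, and from part (3) if $c_0=\delta$.

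\medskip
\noindent\emph{Step 2: an odd map with a small image.}
For $f\in\Sigma$, put $\hat v=v(f)/\|v(f)\|$ and
\[
\mu_i=\max\bigl(0,|\hat v_i|-\tfrac12\bigr),\qquad \mu_+=\sum_{i\le m}\mu_i,\qquad \mu_-=\sum_{i>m}\mu_i .
\]
Let $\Sigma'\subset\Sigma$ be the compact set where $\min(\mu_+,\mu_-)\ge\frac14$. For $f\in\Sigma'$ define $a(f)\in\mathcal A$ by $a_i=\mu_i/\mu_+$ for $i\le m$, and $a_i=-\mu_i/\mu_-$ for $i>m$. This is an even Lipschitz function of $\hat v$. If $a_i(f)\ne0$ then $|v_i(f)|>\varepsilon/6$. So for $f\in\Delta\cap\Sigma'$, the vector $a(f)$ belongs to the set $\mathcal A'$ of Proposition \ref{prop:chain}.

Let $t_0,\dots,t_q$ be the barycentric coordinates of $f$ in $\Delta$. Put $\theta_l=t_0+\dots+t_l$ and $\theta_{-1}=0$. Define $\Phi(f)\in L^1([0,1]^2)$ by
\[
\Phi(f)(\theta,t)=u\bigl(b_l,a(f)\bigr)(t)\qquad\text{for }\theta_{l-1}<\theta<\theta_l .
\]
These definitions agree on common faces. They give an odd continuous map $\Phi$ from $\Sigma'$ to the unit sphere of $L^1([0,1]^2)$. The number $\theta_l$ matters only if $l$ is a break. By Proposition \ref{prop:chain}(1), we therefore have the following.

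\smallskip
$(**)$ \emph{On each $\Delta\cap\Sigma'$, the map $\Phi$ is a Lipschitz function of at most $j-1$ of the numbers $\theta_l$, and of at most $2d+2j$ linear forms in $a(f)$.}
\smallskip

Since $\Phi(\Sigma')$ is compact and does not contain $0$, some continuous linear map $T_0:L^1([0,1]^2)\to\R^K$ has no zero on it. By $(**)$, the set $T_0\Phi(\Sigma')$ has size $2d+3j-1=m-2$. Applying Lemma \ref{lem:generic} with $y=0$, we obtain a continuous linear map $T:L^1([0,1]^2)\to\R^{m-1}$ such that $T\Phi$ has no zero on $\Sigma'$.

Put $\rho=\max\bigl(0,\min(\mu_+,\mu_-)-\frac14\bigr)$, and define on $\Sigma$
\[
\Psi=\bigl(\rho\, T\Phi,\ \hat v_1+\hat v_{m+1},\ \dots,\ \hat v_m+\hat v_{2m}\bigr)\in\R^{m-1}\times\R^m=\R^{n-1},
\]
where $\rho\,T\Phi$ is extended by zero outside $\Sigma'$. This map is odd and continuous. If its last $m$ coordinates vanish, then both halves of $\hat v$ have norm $1$, so that $\mu_\pm\ge\frac12$ and $\rho>0$. Hence $\Psi$ has no zero.

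\medskip
\noindent\emph{Step 3: the map $F$.}
The vector $\hat v$ lies on the boundary of an $n$-cube. By $(**)$, the set of pairs $(\hat v,\Psi)$ thus has size $(n-1)+(j-1)$. Consequently
\[
Y=\bigl\{\bigl(-s\,(\hat v(f),0),\Psi(f)\bigr)\ \big|\ f\in\Sigma,\ s\ge0\bigr\}\subset\R^{n+j}\times(\R^{n-1}\setminus\{0\})
\]
has size $n+j-1$. By Lemma \ref{lem:generic}, there is an injective linear map $A:\R^{n-1}\to\R^{n+j}$ such that no convex combination of $A\Psi(f)$ and $(v(f),0)$ vanishes for $f\in\Sigma$. Choose an isomorphism $B$ from $\R^{j+1}$ onto a complement of the image of $A$.

Let $\chi_1,\chi_2,\chi_3$ be a partition of unity on $[0,\infty)$ subordinate to the cover by $[0,\varepsilon/2)$, $(\varepsilon/3,\varepsilon)$ and $(2\varepsilon/3,\infty)$. Define on $X$
\[
F=\chi_1(\|v\|)\,B\ell+\chi_2(\|v\|)\,A\Psi+\chi_3(\|v\|)\,(v,0).
\]
This map is odd and continuous. Where $\chi_1\neq0$, the third term vanishes and the first one is a non-zero vector of a complement of the image of $A$, so $F\ne0$. Where $\chi_1=0$, we have $F\neq0$ by the choice of $A$. This is the required map.
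\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $N-\delta\ge16d$, we have $\delta<\frac{d(d-1)}2$, and so $k\le d-2$. Hence $j\le 2d-4$ and $4d+6j+2<16d$. The result follows from Theorem \ref{thm:precise}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
We have $N=\frac{d(d-1)}2+2d$, so the hypothesis reads $N-\delta\ge16d$.
\end{proof}

\end{document}
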